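\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\oh}{\overline{\mathfrak{h}}}
\newcommand{\ob}{\overline{\mathfrak{b}}}
\newcommand{\on}{\overline{\mathfrak{n}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Extensions in category $\mathcal{O}$ for Takiff $\mathfrak{sl}_2$]
{Extensions in category $\mathcal{O}$ for Takiff $\mathfrak{sl}_2$:\\ short proofs}
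\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the main results of Mazorchuk and
S{\"o}derberg on category $\mathcal{O}$ for Takiff $\mathfrak{sl}_2$:
extension fullness of the thick category, the block decomposition and the
Gabriel quivers of all blocks. We also show that one pair of arrows has to be
removed from their quivers for the odd integral blocks.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The BGG category $\cO$ of a semi-simple Lie algebra, see \cite{Hu}, has two
useful analogues for the Takiff algebra
$\fg=\mathfrak{sl}_2\otimes\CC[t]/(t^2)$: a classical one, $\cO$, and a thick
one, $\tO$. Both were introduced by Mazorchuk and S{\"o}derberg in \cite{MS}.
Chaffe \cite{Ch} and Chaffe and Topley \cite{CT} later studied the classical
version for general Takiff and truncated current algebras, concentrating on
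equivalences and composition multiplicities.

The paper \cite{MS} has three main results, and we prove all of them.
\begin{itemize}
\item The category $\tO$ is extension full in $\fg$-Mod, see
Theorem~\ref{thmfull}. The proof in \cite{MS} passes through a larger category,
in which finite generation is dropped, and imports two criteria and a
computation from \cite{CM1}. We compare $\tO$ with $\fg$-Mod directly, by showing
that each class of positive degree is killed by an epimorphism in $\tO$.
This comes down to the argument of Fitting's lemma.
\item The blocks of $\cO$ and $\tO$ are given in Theorem~\ref{thmblocks}.
As in \cite{MS}, they are separated by weights and by the Casimir element.
Applying the latter to all modules, rather than to extensions of simple ones,
removes the need for composition multiplicities and for a simplicity criterion
for Verma modules.
\item The Gabriel quivers are given in Theorem~\ref{thmeasy} and
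Corollary~\ref{corquiver}. For the difficult blocks, \cite{MS} analyzes
submodules of Verma modules of infinite length and constructs self-extensions
case by case. We replace all of this by one formula, see \eqref{eqsplit},
which reduces the problem to a dimension count for $\mathfrak{sl}_2$.
\end{itemize}
Our statements differ from those of \cite{MS} at one point. The two arrows
drawn there between the highest weights $1$ and $-1$ do not exist, see
Subsection~\ref{s5.3}.

The tools are not new. The use of induced modules to reduce extension fullness
to a solvable subalgebra follows \cite{CM1} and \cite{MS}; for the semi-simple
case see \cite{CM2}. Killing classes by epimorphisms is Grothendieck's
effaceability argument from \cite{Gr}. Lemma~\ref{lemhull} is a special case of
a theorem of Donkin \cite{Do} and Dahlberg \cite{Da}, see also \cite{Fe}. We
prove it in full, passing to kernels of normal elements as is done in
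\cite{CLP,HL}. For finite dimensional modules over current algebras, the
description of first extensions by homomorphisms from a tensor product with the
adjoint module is well known, see \cite{FM,Ko,NS}. Our proofs rely only on
textbook facts about enveloping algebras, $\mathfrak{sl}_2$-modules and
homological algebra.

Section~\ref{s2} fixes the setup. Sections~\ref{s3}, \ref{s4} and \ref{s5}
treat extension fullness, blocks and quivers, in this order.

\section{Takiff $\mathfrak{sl}_2$ and its modules}\label{s2}

\subsection{Takiff $\mathfrak{sl}_2$}\label{s2.1}

The ground field is $\CC$. Let $\fs=\mathfrak{sl}_2$, with its usual basis
$e,h,f$. For $x\in\fs$, we write $x$ and $\overline{x}$ for the elements
$x\otimes 1$ and $x\otimes t$ of $\fg$. Thus
$[x,\overline{y}]=\overline{[x,y]}$ and $[\overline{x},\overline{y}]=0$. Put
\begin{displaymath}
\on_-=\langle f,\overline{f}\rangle,\qquad
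\oh=\langle h,\overline{h}\rangle,\qquad
\on_+=\langle e,\overline{e}\rangle,\qquad
\ob=\oh\oplus\on_+.
\end{displaymath}
Define $\alpha\in\oh^*$ by $\alpha(h)=2$ and $\alpha(\overline{h})=0$. Then
$\on_\pm$ has generalized weight $\pm\alpha$ under the adjoint action of $\oh$.
The {\em Casimir element}
\begin{displaymath}
\mathtt{c}=h\overline{h}+2e\overline{f}+2f\overline{e}
=(h+2)\overline{h}+2\overline{f}e+2f\overline{e}
\end{displaymath}
is central in $U(\fg)$, because the tensor
$h\otimes h+2e\otimes f+2f\otimes e$ is symmetric and $\fs$-invariant.

\subsection{(Thick) category $\mathcal{O}$}\label{s2.2}

The objects of $\tO$ are the finitely generated $\fg$-modules which are locally
finite over $U(\ob)$. Those on which $h$ is diagonalizable form $\cO$. Both are
full subcategories of $\fg$-Mod, and they are closed under subquotients since
$U(\fg)$ is noetherian. Throughout, $\cX$ stands for either of them.

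For a finite dimensional $\ob$-module $V$, the module
$\Ind V=U(\fg)\otimes_{U(\ob)}V$ lies in $\tO$, since the PBW filtration
exhausts it by finite dimensional $\ob$-submodules. Every $M\in\tO$ is a
quotient of some $\Ind V\cong U(\on_-)\otimes V$. Hence $M$ is a direct sum of
finite dimensional generalized weight spaces $M^\lambda$, $\lambda\in\oh^*$,
and $\supp(M)=\{\lambda:M^\lambda\neq0\}$ is contained in a finite union of sets
$\nu-\ZZ_{\geq0}\alpha$. Moreover,
$\on_\pm M^\lambda\subset M^{\lambda\pm\alpha}$.

If $M^\lambda\neq0$ and $M^{\lambda+\alpha}=0$, then $M^\lambda$ contains a
{\em highest weight vector}, that is, an $\oh$-eigenvector killed by $\on_+$.
In particular, every non-zero $M\in\tO$ has such a vector. On a highest weight
vector of weight $\lambda$, the element $\mathtt{c}$ acts as the scalar
\begin{equation}\label{eqchi}
\chi(\lambda)=(\lambda(h)+2)\lambda(\overline{h}).
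\end{equation}

\subsection{Verma modules}\label{s2.3}

For a finite dimensional $\oh$-module $W$, let $\Delta(W)=\Ind W$, where
$\on_+W=0$. The {\em Verma module} $\Delta(\lambda)=\Delta(\CC_\lambda)$ lies in
$\cO$. Its proper submodules are those not having the weight $\lambda$, so it
has a unique maximal submodule. Let $L(\lambda)$ be the corresponding quotient.
By Subsection~\ref{s2.2}, the $L(\lambda)$ are all the simple objects of $\cX$,
and they are distinguished by their highest weights.

For $a\in\CC$, we abbreviate $L(\frac{a}{2}\alpha)$ to $L(a)$. This is the
simple $\fs$-module of highest weight $a$, with all $\overline{x}$ acting as
zero, since that module is a simple quotient of $\Delta(\frac a2\alpha)$. If
$a\in\ZZ_{\geq0}$, then $L(a)$ is finite dimensional. Otherwise it is a Verma
module for $\fs$, and $e$ acts on it surjectively.

\section{Extension fullness of $\tO$ in $\fg$-Mod}\label{s3}

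Extension groups in $\tO$ are understood in the sense of Yoneda.

\begin{theorem}[{\cite[Theorem~6]{MS}}]\label{thmfull}
For all $M,N\in\tO$ and $i\geq0$, the natural map
$\varphi^i:\Ext^i_{\tO}(M,N)\to\Ext^i_{\fg}(M,N)$ is bijective.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{lemhull}
An essential extension of a locally finite $\ob$-module $N$ is locally finite.
\end{lemma}

\begin{proof}
Let $E$ be a finitely generated submodule of the extension. Then $V=E\cap N$ is
essential in $E$, and it is finite dimensional as $U(\ob)$ is noetherian. Choose
a polynomial $p\neq0$ with $p(h)V=p(\overline{h})V=0$. The elements
\begin{displaymath}
z_1=\overline{e},\qquad z_2=e,\qquad z_3=p(h),\qquad z_4=p(\overline{h})
\end{displaymath}
act nilpotently on $V$, the first two because they raise weights. Put $E_0=E$
and $E_j=\{u\in E_{j-1}:z_ju=0\}$. Note that $\CC\overline{e}$ and
$\on_+=[\ob,\ob]$ are ideals of $\ob$. So we see, successively for
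$j=1,\dots,4$, that each $[x,z_j]$ with $x\in\ob$ acts on $E_{j-1}$ as a scalar
multiple of $z_j$, and hence that the kernels and images of all powers of $z_j$
on $E_{j-1}$ are submodules.

As $E$ is noetherian, there is $k$ such that $z_j^kV=0$ and such that $z_j^k$ and
$z_j^{2k}$ have the same kernel on $E_{j-1}$. If $u\in E_{j-1}$ and
$z_j^ku\in V$, then $z_j^{2k}u=0$ and so $z_j^ku=0$. Thus the submodule
$z_j^kE_{j-1}$ meets $V$ trivially and must be zero. Consequently,
$\dim E_{j-1}\leq k\dim E_j$. Finally, $E_4$ is a finitely generated module over
the finite dimensional algebra $\CC[h,\overline{h}]/(p(h),p(\overline{h}))$.
Therefore $\dim E<\infty$.
\end{proof}

\begin{lemma}\label{lemkill}
Let $M,N\in\tO$ and $i>0$. Each $\eta\in\Ext^i_{\fg}(M,N)$ pulls back to zero
along some epimorphism $P\tto M$ with $P\in\tO$.
\end{lemma}

\begin{proof}
We may assume that $M=\Ind V$ with $\dim V<\infty$. Since $U(\fg)$ is free over
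$U(\ob)$, we have $\Ext^i_{\fg}(\Ind V,N)\cong\Ext^i_{\ob}(V,N)$, naturally in
$V$. Let $(I^\bullet,d)$ be the resolution of the $\ob$-module $N$ by successive
injective hulls. Its terms are locally finite by Lemma~\ref{lemhull}. Represent
$\eta$ by a cocycle, that is, by a homomorphism
$\gamma:V\to d(I^{i-1})\subset I^i$. The locally finite module
\begin{displaymath}
\{(v,u)\in V\oplus I^{i-1}\,:\,\gamma(v)=d(u)\}
\end{displaymath}
projects onto $V$, hence so does some finite dimensional submodule $V'$ of it.
The pullback of $\gamma$ to $V'$ is the coboundary of the second projection.
Take $P=\Ind V'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfull}]
We use induction on $i$, the case $i=0$ being clear. Let $i>0$ and let
$0\to K\to P\to M\to0$ be exact in $\tO$. In both categories, and compatibly with
the maps $\varphi$, the long exact sequence gives
\begin{displaymath}
\mathrm{Ker}\big(\Ext^i(M,N)\to\Ext^i(P,N)\big)\cong
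\mathrm{Coker}\big(\Ext^{i-1}(P,N)\to\Ext^{i-1}(K,N)\big).
\end{displaymath}
By induction, $\varphi^i$ restricts to a bijection between the two kernels. It
remains to note that every class, in either category, lies in such a kernel. For
$\fg$-Mod this is Lemma~\ref{lemkill}. For the class of
$0\to N\to X_1\to\dots\to X_i\to M\to0$ in $\tO$, take $P=X_i$.
\end{proof}

The same proof works for any finite dimensional Lie algebra in place of $\fg$
and any solvable subalgebra $\mathfrak{a}$ in place of $\ob$. In
Lemma~\ref{lemhull}, use Lie's theorem to pick a basis $(x_j)$ adapted to a full
flag of ideals of $\mathfrak{a}$ passing through $[\mathfrak{a},\mathfrak{a}]$.
Then take $z_j=x_j$ if $x_j\in[\mathfrak{a},\mathfrak{a}]$, and otherwise take
for $z_j$ a non-zero polynomial in $x_j$ which kills $V$.

\section{Description of blocks}\label{s4}

\subsection{Easy and difficult blocks}\label{s4.1}

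For $\lambda\in\oh^*$ with $\lambda(\overline{h})\neq0$, let $\cX(\lambda)$
consist of those $M\in\cX$ which are supported in $\lambda+\ZZ\alpha$ and on
which $\mathtt{c}-\chi(\lambda)$ is locally nilpotent. By Theorem~\ref{thmeasy}
below, these are the modules in $\cX$ all of whose composition factors are
$L(\lambda)$. For $\xi\in\CC\alpha/\ZZ\alpha$, let $\cX(\xi)$ consist of those
$M\in\cX$ which are supported in $\xi$. Following \cite{MS}, we call these
subcategories {\em easy} and {\em difficult}, respectively.

If $\lambda(\overline{h})\neq0$, then $\chi$ is injective on
$\lambda+\ZZ\alpha$ by \eqref{eqchi}. So the top weight of a non-zero module in
$\cX(\lambda)$ can only be $\lambda$. In particular,
\begin{equation}\label{eqtop}
M^\lambda\neq0\quad\text{and}\quad M^{\lambda+\alpha}=0,
\qquad\text{for all non-zero }M\in\cX(\lambda).
\end{equation}

\subsection{Block decomposition}\label{s4.2}

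\begin{theorem}[{\cite[Theorem~11]{MS}}]\label{thmblocks}
We have
\begin{displaymath}
\cX=\bigoplus_{\lambda(\overline{h})\neq0}\cX(\lambda)\;\oplus
\bigoplus_{\xi\in\CC\alpha/\ZZ\alpha}\cX(\xi),
\end{displaymath}
and all summands are indecomposable.
\end{theorem}

\begin{proof}
Decompose $M\in\cX$ according to the cosets of $\ZZ\alpha$ in $\oh^*$. For the
cosets outside $\CC\alpha$, decompose further into generalized eigenspaces of
$\mathtt{c}$, which preserves the finite dimensional spaces $M^\mu$. A non-zero
generalized eigenspace has a highest weight vector, say of weight $\lambda$, and
then it lies in $\cX(\lambda)$. The sum is finite since $M$ is finitely
generated. Homomorphisms respect it, which gives the decomposition.

Every non-zero object has a simple quotient. So, if one of the summands were
decomposable, its simple objects would be divided between two parts. This is
impossible for $\cX(\lambda)$, whose only simple object is $L(\lambda)$. For
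$\lambda\in\xi$, the element $\overline{f}\otimes1\in\Delta(\lambda)$ is a highest
weight vector, as observed in \cite{MS}. Hence $L(\lambda)$ and
$L(\lambda-\alpha)$ are subquotients of the indecomposable module
$\Delta(\lambda)$, and all simple objects of $\cX(\xi)$ lie in the same part.
\end{proof}

\section{Gabriel quivers for all blocks}\label{s5}

The Gabriel quiver of a block has a vertex $\lambda$ for each $L(\lambda)$ in the
block, and $\dim\Ext^1_{\cX}(L(\lambda),L(\mu))$ arrows from $\lambda$ to $\mu$.

\subsection{Easy blocks}\label{s5.1}

\begin{theorem}[{\cite[Theorem~17]{MS}}]\label{thmeasy}
Let $\lambda(\overline{h})\neq0$. Then $\cO(\lambda)$ and $\tO(\lambda)$ are
equivalent to the categories of finite dimensional modules over $\CC[[x]]$ and
$\CC[[x,y]]$, respectively. Thus their Gabriel quivers have a single vertex, with
one and two loops, respectively.
\end{theorem}

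\begin{proof}
We use the same functors as \cite{MS}. Regard a finite dimensional
$\CC[[x,y]]$-module $W$ as an $\oh$-module via
$x=\overline{h}-\lambda(\overline{h})$ and $y=h-\lambda(h)$. Then $\Delta(W)$ is
filtered by copies of $\Delta(\lambda)$, so it lies in $\tO(\lambda)$, and
$\Delta(W)^\lambda=W$. For $M\in\tO(\lambda)$, \eqref{eqtop} provides a natural
map $\Delta(M^\lambda)\to M$. Its kernel and cokernel lie in $\tO(\lambda)$ and
do not have the weight $\lambda$, so they vanish by \eqref{eqtop}. Hence
$W\mapsto\Delta(W)$ and $M\mapsto M^\lambda$ are mutually inverse equivalences.
Finally, $\Delta(W)\in\cO$ if and only if $yW=0$.
\end{proof}

\subsection{Difficult blocks}\label{s5.2}

The simple objects of these blocks are the $L(a)$, $a\in\CC$.

\begin{theorem}\label{thmext}
For $a,b\in\CC$, the dimension of $\Ext^1_{\cX}(L(a),L(b))$ equals the number of
true statements among the following three:
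\begin{enumerate}[$($a$)$]
\item\label{c1} $a-b\in\{0,\pm2\}$, $(a,b)\neq(0,0)$, and $\ZZ_{\geq0}$ contains
both or neither of $a$ and $b$;
\item\label{c2} $\{a,b\}=\{n,-n-2\}$, for some $n\in\ZZ_{\geq0}$;
\item\label{c3} $\cX=\tO$ and $a=b\notin\ZZ_{\geq0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $L=L(a)$ and $L'=L(b)$. After a choice of linear splitting, an extension
$0\to L'\to E\to L\to0$ of $\fg$-modules is the space $L'\oplus L$ with an action
of the form
\begin{displaymath}
x(u',u)=(xu'+\delta(x)u,\,xu),\qquad
\overline{x}(u',u)=(\theta(x\otimes u),\,0),\qquad x\in\fs.
\end{displaymath}
The relations of $\fs$ say that $\delta$ defines an extension of $\fs$-modules.
The relations $[x,\overline{y}]=\overline{[x,y]}$ say that
$\theta:\fs\otimes L\to L'$ is an $\fs$-homomorphism. The relations
$[\overline{x},\overline{y}]=0$ hold automatically. A change of splitting does
not affect $\theta$. Therefore
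\begin{equation}\label{eqsplit}
\Ext^1_{\fg}(L,L')\cong\Hom_{\fs}(\fs\otimes L,L')\oplus\Ext^1_{\fs}(L,L').
\end{equation}
Every such $E$ lies in $\tO$, for instance by Theorem~\ref{thmfull}. It lies in
$\cO$ exactly when $h$ is diagonalizable, which is a condition on the second
summand only.

{\bf The first summand accounts for \eqref{c1}.} As $\fs$ is self-dual, this
summand is also $\Hom_{\fs}(L,T)$, where $T=\fs\otimes L'$. If exactly one of $L$
and $L'$ is finite dimensional, it vanishes, because the other one has no
non-zero finite dimensional submodules or quotients. If both are finite
dimensional, the Clebsch--Gordan rule gives \eqref{c1}.

If both are infinite dimensional, then $L$ is a Verma module for $\fs$. So
$\Hom_{\fs}(L,T)$ is the kernel of $e:T_a\to T_{a+2}$, where subscripts denote
$h$-eigenspaces. Now $e$ is surjective on $L'$, and hence on $T$, which as a
$\CC[e]$-module is filtered by three copies of $L'$. The eigenvalues of $h$ on
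$T$, with multiplicities, form the three strings $b+j-2\ZZ_{\geq0}$, where
$j\in\{0,\pm2\}$. Thus the dimension of the kernel, $\dim T_a-\dim T_{a+2}$, is
$1$ if $a-b\in\{0,\pm2\}$ and $0$ otherwise.

{\bf The second summand accounts for \eqref{c2} and \eqref{c3}.} This is
classical, and we recall the argument. A non-split extension of $\fs$-modules
requires $a-b\in2\ZZ$, by weights, and $(a+1)^2=(b+1)^2$, by the Casimir element
$(h+1)^2+4fe$ of $\fs$. So either \eqref{c2} holds or $a=b$.

In case \eqref{c2}, $L$ and $L'$ have no common $h$-eigenvalue. Hence $h$ is
diagonalizable on $E$ and we may take $\delta(h)=0$. Then $\delta$ is determined
by a single scalar, which connects the eigenvalues $-n$ and $-n-2$. The
$\fs$-Verma module of highest weight $n$ and its restricted dual give non-split
extensions in the two directions, so the dimension is $1$.

If $a=b\in\ZZ_{\geq0}$, the summand vanishes by Weyl's theorem. If
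$a=b\notin\ZZ_{\geq0}$, then $L$ is a Verma module for $\fs$. Taking the top
generalized $h$-eigenspace and inducing from $\langle h,e\rangle$ to $\fs$ are
then mutually inverse operations on self-extensions, by the Five Lemma. Hence
$\Ext^1_{\fs}(L,L)\cong\Ext^1_{\CC[h]}(\CC_a,\CC_a)\cong\CC$, and $h$ is
diagonalizable only on the split extension. This gives \eqref{c3}.
\end{proof}

We now read off the quivers. The vertex $a$ stands for the weight
$\frac a2\alpha$, and each edge stands for two arrows, one in each direction.

\begin{corollary}\label{corquiver}
In the Gabriel quiver of $\cX(\xi)$, the vertex $0$ has no loop and each
positive integer has one loop. Every other vertex has one loop if $\cX=\cO$, and
two loops if $\cX=\tO$. The remaining arrows are as follows.
\begin{enumerate}[$($a$)$]
\item For $\xi=\frac a2\alpha+\ZZ\alpha$, where $a\notin\ZZ$:
\begin{displaymath}
\xymatrix{\cdots\ar@{-}[r]&a-2\ar@{-}[r]&a\ar@{-}[r]&a+2\ar@{-}[r]&\cdots}
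\end{displaymath}
\item For $\xi=\ZZ\alpha$:
\begin{displaymath}
\xymatrix@R=5mm{
0\ar@{-}[r]\ar@{-}[d]&2\ar@{-}[r]\ar@{-}[d]&4\ar@{-}[r]\ar@{-}[d]&\cdots\\
{-2}\ar@{-}[r]&{-4}\ar@{-}[r]&{-6}\ar@{-}[r]&\cdots}
\end{displaymath}
\item For $\xi=\frac12\alpha+\ZZ\alpha$:
\begin{displaymath}
\xymatrix@R=5mm{
&1\ar@{-}[r]\ar@{-}[d]&3\ar@{-}[r]\ar@{-}[d]&5\ar@{-}[r]\ar@{-}[d]&\cdots\\
{-1}\ar@{-}[r]&{-3}\ar@{-}[r]&{-5}\ar@{-}[r]&{-7}\ar@{-}[r]&\cdots}
\end{displaymath}
\end{enumerate}
\end{corollary}

\subsection{A correction for the odd integral blocks}\label{s5.3}

Corollary~\ref{corquiver} agrees with Corollaries~21, 23 and 28 of \cite{MS},
except that Corollary~28(c),(d) there also joins $1$ and $-1$. Those arrows come
from \cite[Proposition~27(a)]{MS}, which fails for $\lambda(h)=1$.

Here is a direct check. Let $0\to L(-1)\to E\to L(1)\to0$ be an exact sequence of
$\fg$-modules. The Casimir element of $\fs$ acts as $0$ on $L(-1)$ and as $4$ on
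$L(1)$, so $E=L(-1)\oplus F$ over $\fs$, with $\dim F=2$. The span of all
$\overline{x}F$, $x\in\fs$, is a finite dimensional $\fs$-submodule of the
infinite dimensional simple module $L(-1)$, and so it is zero. Thus $F$ is a
$\fg$-submodule and the sequence splits.

\end{document}
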